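# The refined Broué conjecture for $p$-solvable groups and inertial blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Kessar–Linckelmann refinement of Broué's abelian defect group conjecture for all $p$-solvable groups. More generally, let a block of any finite group be inertial over $\overline{\mathbb F}_p$. We show that it is Morita equivalent to its Brauer correspondent over every coefficient ring, including $\mathbb F_p$ and $\mathbb Z_p$. If its defect group has no section isomorphic to $Q_8$, the two blocks are also splendidly Rickard equivalent over every coefficient ring.

## 1. Introduction

Let $p$ be a prime and $k=\overline{\mathbb F}_p$. A *coefficient ring* $\mathcal O$ is a field of characteristic $p$ or a complete discrete valuation ring of residue characteristic $p$. No splitting hypothesis is made. The *refined Broué conjecture* of Kessar and Linckelmann [KL] predicts that a block of $\mathcal OG$ with abelian defect group is splendidly Rickard equivalent to its Brauer correspondent.

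Following Puig [Pu], a block of $kG$ is *inertial* if it is Morita equivalent to its Brauer correspondent through a bimodule with endopermutation source. Over an algebraic closure of the residue field, a block $\beta$ of $\mathcal OG$ becomes a sum of Galois conjugate blocks of $kG$. We call $\beta$ inertial if these blocks are inertial. This is a hypothesis over $k$ only.

An inertial block with defect group $P$ determines a class $v$ in the Dade group $D(P)$ over $k$, up to conjugation and Galois action (Lemma 5.1). Let $D^\Omega(P)$ be the subgroup generated by relative syzygies.

### Previous results

- Harris and Linckelmann [HL] proved Broué's conjecture for $p$-solvable groups when the residue field is algebraically closed.
- Descent for $p$-nilpotent groups was studied by Boltje and Yılmaz [BYi] and by Miller [M1]. The best result I know for $p$-solvable groups over $\mathbb F_p$ is Miller's [M2]. It assumes that $G=O_{p',p,p'}(G)$, that the Sylow $p$-subgroups are abelian, and that the block lies over a $G$-stable block of $kO_{p'}(G)$. The general case is left open there.
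- The refined conjecture is known for cyclic [KL] and Klein four [H1] defect groups; see [DH] for further cases. Huang [H1] also proved descent of splendid Morita equivalences between a block and its Brauer correspondent. This is the case $v=0$.
- Over *splitting* fields, Huang [H2] showed that a Morita equivalence with source in $D^\Omega(P)$ yields a splendid Rickard equivalence. He proved the Isaacs–Navarro refinement of the Alperin–McKay conjecture for inertial blocks in [H3].

### New results

**Theorem A.** *The refined Broué conjecture holds for every block with abelian defect group of every finite $p$-solvable group, over every coefficient ring.*

This removes all three hypotheses of [M2]. It is a special case of the next theorem, in which $G$ need not be $p$-solvable and $P$ need not be abelian.

**Theorem B.** *Let $G$ be a finite group and $\mathcal O$ a coefficient ring. Let $\beta$ be an inertial block of $\mathcal OG$ with defect group $P$, Brauer correspondent $\gamma$ and Dade class $v$.*

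1. *The algebras $\mathcal OG\beta$ and $\mathcal ON_G(P)\gamma$ are Morita equivalent.*
2. *If $v\in D^\Omega(P)$, there is a splendid Rickard complex between them whose homology is concentrated in degree $0$ and induces a Morita equivalence.*

*The hypothesis of (2) holds whenever $P$ has no section isomorphic to $Q_8$, in particular if $p$ is odd or $P$ is abelian.*

Huang [H2, Guess 1.3] expects the hypothesis of (2) to be necessary even over splitting fields. We do not address that converse.

An arbitrary equivalence over $k$ need not be Galois stable, so we do not try to descend a given one. We write down a bimodule over $\mathbb Z_p$ using relative syzygies, and show that its summand of maximal vertex induces a Morita equivalence.

## 2. Conventions and quoted results

Modules are finitely generated and complexes are bounded. Duals $U^*$ and unadorned tensor products are over the base ring. Put $\Gamma=\operatorname{Gal}(k/\mathbb F_p)$, and let $\hat{\mathcal O}$ be the ring of Witt vectors of $k$. Blocks are idempotents, and central idempotents are identified with their unique lifts. Standard block theory is taken from [Li].

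A bimodule between sums of block algebras is *invertible* if it induces a Morita equivalence; its inverse is then its dual. A bimodule that is free over $\mathbb Z_p$ is invertible as soon as its scalar extension to $k$ is. Indeed, projectivity on each side, and bijectivity of the two structural maps to endomorphism rings, can be tested over $k$.

A *Rickard complex* is a complex $X$ of $(A,B)$-bimodules, projective on each side, with homotopy equivalences $X\otimes_BX^*\simeq A$ and $X^*\otimes_AX\simeq B$. In Theorem B, *splendid* has its strong meaning: there are source idempotents $i$ of $\beta$ and $j$ of $\gamma$ such that each term of $X$ is a sum of summands of bimodules $\mathcal OGi\otimes_{\mathcal OQ}j\mathcal ON_G(P)$ with $Q\le P$.

**Bimodules.** We regard $(\mathcal OG_1,\mathcal OG_2)$-bimodules as $\mathcal O[G_1\times G_2]$-modules. A subgroup of $G_1\times G_2$ is *twisted diagonal* if it meets both factors trivially. Write $\Delta\varphi=\{(u,\varphi(u))\}$ and $\Delta P=\Delta\mathrm{id}_P$.

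We use the Mackey formula for bimodules [Bo3]. If $S\le G_1\times G_2$ and $S'\le G_2\times G_3$ are twisted diagonal, then $\operatorname{Ind}_S(V)\otimes_{\mathcal OG_2}\operatorname{Ind}_{S'}(V')$ is a sum of modules $\operatorname{Ind}_{S\circ S''}(V\otimes V'')$. Here $(S'',V'')$ is a $(G_2\times1)$-conjugate of $(S',V')$. The composite relation $S\circ S''$ is twisted diagonal of order at most $\min(|S|,|S'|)$.

If $U$ is a bimodule and $W$ is an $\mathcal OG_2$-lattice, then in $U\otimes W$ the group $G_1\times G_2$ acts on $W$ through $G_2$. With $\Phi(W)=\operatorname{Ind}_{\Delta G_2}^{G_2\times G_2}W$ we have

$$U\otimes W\cong U\otimes_{\mathcal OG_2}\Phi(W),\quad \Phi(W)\otimes_{\mathcal OG_2}\Phi(W')\cong\Phi(W\otimes W'),\quad \Phi(W)^*\cong\Phi(W^*).\tag{2.1}$$

The same formulas hold for complexes.

**Brauer pairs.** For a block $b$ of $kG$ with maximal Brauer pair $(P,e)$, put $C=C_G(P)$ and $N=N_G(P,e)$. Then $e$ is a block of $kN$ with defect group $P$, and $kCe$ has a unique simple module. The Brauer correspondent of $b$ is $\operatorname{Br}_P(b)=\operatorname{Tr}_N^{N_G(P)}(e)$.

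Suppose $C\le H_2\le N_G(P)$ and a block $e'$ of $\mathcal OC$ has stabiliser $H_1$ in $H_2$. Then

$$e'\mathcal OH_2\text{ is an invertible }\big(\mathcal OH_1e',\ \mathcal OH_2\operatorname{Tr}_{H_1}^{H_2}(e')\big)\text{-bimodule.}\tag{2.2}$$

**The Dade group.** Let $CF(P)$ be the group of conjugation-invariant integer functions on the subgroups of $P$. For a finite $P$-set $\Sigma$, let $\omega_\Sigma(Q)$ be $1$ if $\Sigma^Q\ne\varnothing$ and $0$ otherwise.

- **(D1)** There is a surjective homomorphism $\Psi:CF(P)\to D^\Omega(P)$ whose kernel is the group $CF_b(P)$ of Borel–Smith functions. It kills constant functions. For $\Sigma\neq\varnothing=\Sigma^P$, it sends $\omega_\Sigma$ to the class of the kernel of the augmentation $k\Sigma\to k$. See [Bo1, Theorem 1.7] and [BYa, Theorem 1.2].
- **(D2)** $CF_b(P)$ is generated by the functions $Q\mapsto\dim U^Q$, for $U$ a real representation of $P$ [tD, Theorem III.5.4].
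- **(D3)** We have $2D(P)\subseteq D^\Omega(P)$. If $P$ has no section $Q_8$, then $D(P)=D^\Omega(P)$ [Bo2].
- **(D4)** An indecomposable endopermutation $kP$-module with vertex $P$ has, up to isomorphism, a unique lift to an endopermutation $\hat{\mathcal O}P$-lattice of determinant $1$ [Bo2], [LT]. This is used only in Section 7.

## 3. Bimodules modulo small summands

Fix a $p$-group $P$. Call a bimodule *admissible* if its indecomposable summands have twisted diagonal vertices of order at most $|P|$. Call it *small* if all these orders are less than $|P|$.

For admissible $U$, write $U=U^\sharp\oplus(\text{small})$, where $U^\sharp$ has no nonzero small summand. Write $U\approx U'$ if $U^\sharp\cong U'^\sharp$.

Both properties are preserved by summands, duals, restriction and induction in either factor, and tensoring with a lattice over the base ring. By the Mackey formula, a tensor product of admissible bimodules over a group algebra is admissible, and it is small if one factor is small. So all these operations respect $\approx$.

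An indecomposable module $U$ over $\mathbb F_p$ has the same vertices as each indecomposable summand of $k\otimes U$. Hence $\sharp$ commutes with extension from $\mathbb F_p$ to $k$.

Let $A$ and $B$ be block algebras over $k$ with defect groups of order $|P|$. An admissible $(A,B)$-bimodule $U$ is *almost invertible* if $U\otimes_BU^*\approx A$ and $U^*\otimes_AU\approx B$. Duals and tensor products of almost invertible bimodules are almost invertible.

Suppose $G_1$ and $G_2$ have given normal subgroups $P_1$ and $P_2$ of order $|P|$. Call a $k[G_1\times G_2]$-module *elementary* if it is a summand of a sum of modules $\operatorname{Ind}_{\Delta\varphi}^{G_1\times G_2}k$, for isomorphisms $\varphi:P_1\to P_2$.

**Lemma 3.1.**

1. *If $U$ is almost invertible, then $U^\sharp$ is indecomposable.*
2. *An elementary bimodule has no nonzero small summand. If it is almost invertible, then it is invertible.*

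*Proof.* (1) Clearly $U^\sharp\neq0$. Suppose $U^\sharp=U_1\oplus U_2$. Since $B$ is an indecomposable bimodule, one of the $U^*\otimes_AU_l$ is small. Then $U_l\approx U\otimes_BU^*\otimes_AU_l$ is small, so $U_l=0$.

(2) The restriction of an elementary module to the normal subgroup $P_1\times P_2$ is a sum of transitive permutation modules with vertices of order $|P|$. This gives the first assertion. If $U$ is elementary, then so are $U\otimes_BU^*$ and $U^*\otimes_AU$, by the Mackey formula. The two relations $\approx$ are therefore isomorphisms. ∎

**Lemma 3.2.** *Let $b$ be a block of $kG$ with maximal Brauer pair $(P,e)$. Then the $(kG,kN)$-bimodule $(1-b)kGe$ is small, and $R=bkGe$ is an almost invertible $(kGb,kNe)$-bimodule.*

*Proof.* The module $kGe=\operatorname{Ind}_{N\times N}^{G\times N}(kNe)$ is a relatively $\Delta P$-projective $p$-permutation module. The Brauer quotient of $(1-b)kGe$ at $\Delta P$ is $\operatorname{Br}_P(1-b)kCe=0$. So $(1-b)kGe$ is small and $R\approx kGe$.

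Since $ege=0$ for $g\in N_G(P)\setminus N$, we obtain

$$R^*\otimes_{kG}R\approx ekGe=kNe\oplus e\,k[G\setminus N_G(P)]\,e.$$

The last summand is admissible. Its vertices lie in $P\times P$, because $P$ is the normal defect group of $kNe$. A vertex of order $|P|$ would be $\Delta\varphi$ for some $\varphi\in\operatorname{Aut}(P)$. Such a subgroup fixes no element of $G\setminus N_G(P)$, so the summand is small.

Finally, put $c=\operatorname{Br}_P(b)$. By (2.2),

$$R\otimes_{kN}R^*\approx\operatorname{Ind}_{N\times N}^{G\times G}(kNe)\cong\operatorname{Ind}_{N_G(P)\times N_G(P)}^{G\times G}(kN_G(P)c)\approx kGb.$$

The last step holds because Brauer correspondents are Green correspondents as bimodules. ∎

## 4. Syzygy complexes

Let $P$ be a normal $p$-subgroup of a finite group $H$. For $Q<P$, let $Y_Q$ be the augmentation complex $\mathbb Z_p[H/Q]\to\mathbb Z_p$, in homological degrees $0$ and $-1$. Put $\Omega_Q=H_0(Y_Q)$.

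A *syzygy complex* for $H$ is a finite, possibly empty, tensor product $Y$ of complexes $Y_Q$ and $Y_Q^*$. Such products are also used in [M2]. The complex $Y$ is split over $\mathbb Z_p$, with homology only in degree $0$. We call $W=H_0(Y)$ a *syzygy module*, and use the same letters for restrictions and scalar extensions.

**Lemma 4.1.**

1. *We have $Y\otimes Y^*\simeq W\otimes W^*$ as complexes of $\mathbb Z_pH$-modules. Moreover $W\otimes W^*\cong\mathbb Z_p\oplus W'$, where $W'$ is a summand of $\mathbb Z_p\Sigma$ for an $H$-set $\Sigma$ with $\Sigma^P=\varnothing$.*
2. *Every $H$-stable class in $D^\Omega(P)$ is the class of $\operatorname{Res}_P(k\otimes W)$ for some syzygy module $W$ for $H$.*

*Proof.* (1) Both assertions pass to tensor products and duals, so take $Y=Y_Q$ and put $\Xi=H/Q$. Then $Y\otimes Y^*$ has the form

$$\mathbb Z_p\Xi\longrightarrow\mathbb Z_p[\Xi\times\Xi]\oplus\mathbb Z_p\longrightarrow\mathbb Z_p\Xi.$$

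Up to sign, the first map has component $x\mapsto\sum_y(x,y)$, which is split by $(x,y)\mapsto\delta_{xy}x$. The second has component $(x,y)\mapsto y$, which is split by $y\mapsto(y,y)$. So the complex is split, and

$$(\Omega_Q\otimes\Omega_Q^*)\oplus(\mathbb Z_p\Xi)^2\cong\mathbb Z_p\oplus\mathbb Z_p[\Xi\times\Xi].$$

Since $\Xi^P=\varnothing$, the trivial module is not a summand of $\mathbb Z_p\Xi$. The Krull–Schmidt theorem gives (1).

(2) Galois conjugate irreducible real representations of $P$ have the same dimension function. By Artin's induction theorem, a rational-valued virtual character is determined by its fixed-point dimensions. Applying this to Galois orbit sums shows that the dimension functions of distinct orbits are linearly independent. By (D2) they form a basis of $CF_b(P)$.

The group $H$ permutes this basis. By Shapiro's lemma, $H^1(H,CF_b(P))$ is therefore a sum of groups $\operatorname{Hom}(H',\mathbb Z)$ with $H'\le H$, so it vanishes. By (D1), every $H$-stable class is $\Psi(f)$ for an $H$-stable function $f$.

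Let $Q$ run over the $H$-classes of subgroups of $P$. By unitriangularity, the functions $\omega_{H/Q}$ form a basis of $CF(P)^H$. Write $f=\sum n_Q\omega_{H/Q}$ and take $Y=\bigotimes_{Q<P}Y_Q^{\otimes n_Q}$, where negative powers mean powers of the dual. By (D1), its homology has class $\Psi(f)$. ∎

Part (2) allows $H$ to induce outer automorphisms of order $p$ on $P$, as can happen over non-splitting fields. Related lifting results, for saturated fusion systems and for abelian $P$, are in [H2] and [Li, §7.11].

**Lemma 4.2.** *In the notation of Lemma 3.2, let $N\le H\le N_G(P)$ and let $W$ be a syzygy module for $H$. If $U$ is an almost invertible $(A,kNe)$-bimodule, then so is $U_W=(U\otimes W)^\sharp$.*

*Proof.* First let $U$ be any admissible $(A,kNe)$-bimodule. Its vertices have second projection inside $P$, so a vertex of order $|P|$ projects onto $P$. Hence $U\otimes k\Sigma$ is small whenever $\Sigma^P=\varnothing$. Lemma 4.1(1) now gives

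$$U\otimes W\otimes W^*\approx U.\tag{4.1}$$

Multiply the exact sequence $0\to U\otimes\Omega_Q\to U\otimes k[H/Q]\to U\to0$ on the right by $1-e$. This shows that $(U\otimes\Omega_Q)(1-e)$ is small. The dual sequence gives the same for $\Omega_Q^*$. By induction on the number of factors, $(U\otimes W)(1-e)$ is small. Thus $U_W=U_We$.

Now let $U$ be almost invertible. By (2.1) and (4.1),

$$U_W\otimes_{kN}U_W^*\approx(U\otimes W\otimes W^*)\otimes_{kN}U^*\approx A.$$

On the other side,

$$U_W^*\otimes_AU_W\approx e\Phi(W^*)\otimes_{kN}kNe\otimes_{kN}\Phi(W).$$

The right side is a summand of $e\Phi(W^*\otimes W)\cong kNe\otimes W^*\otimes W\approx kNe$. So $(U_W^*\otimes_AU_W)^\sharp$ is $kNe$ or zero. If it were zero, then $A\approx U_W\otimes_{kN}U_W^*\otimes_AU_W\otimes_{kN}U_W^*$ would be small, which is false. ∎

## 5. An explicit equivalence over $k$

Let $b$ be a block of $kG$ with maximal Brauer pair $(P,e)$. Sections 5 and 6 use only the following consequence of being inertial.

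> **(I)** There are a finite group $L$, a block $d$ of $kL$ with normal defect group $P'$, and an invertible $(kGb,kLd)$-bimodule $M$ with endopermutation source.

Choose a primitive idempotent $i\in(kGb)^P$ with $\operatorname{Br}_P(i)e\ne0$. It is unique up to conjugacy in $(kGb)^P$, because $kCe$ has a unique simple module. The module $V$ below is Puig's invariant of an inertial block [Pu, 2.16].

**Lemma 5.1.** *Assume* (I).

1. *$M$ is admissible. There are an isomorphism $\varphi:P\to P'$ and an indecomposable endopermutation $kP$-module $V$ with vertex $P$ such that $iM$ is a summand of $\operatorname{Ind}_{\Delta\varphi}^{P\times L}V$. Here $\Delta\varphi$ acts on $V$ through the first projection.*
2. *$\operatorname{Res}_{P\times L}(eM)\approx(iM)^m$ for some $m\geq1$.*
3. *The class $v(e)=[V]\in D(P)$ depends only on $(G,P,e)$. For $\tau\in N_G(P)\times\Gamma$ we have $v(\tau e)=\tau v(e)$.*

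*Proof.* A source $V_0$ of $M$ has $k$ as a summand of $V_0\otimes V_0^*$. So $V_0$ is not projective on restriction to any nontrivial subgroup. Since $M$ is projective on each side, its vertices are twisted diagonal. They lie in conjugates of $P\times P'$, so $M$ is admissible. Then $kLd\cong M^*\otimes_{kG}M$ is admissible, which gives $|P'|\le|P|$.

We have $\operatorname{End}_{(kL)^{\rm op}}(M)=kGb$. So for every primitive idempotent $i'\in(kGb)^P$, the $k[P\times L]$-module $i'M$ is indecomposable. By Higman's criterion and Rosenberg's lemma, it is relatively $(Q\times L)$-projective for some $Q<P$ exactly when $\operatorname{Br}_P(i')=0$. In that case it is small.

It follows that a vertex of $iM$ projects onto $P$. This vertex is twisted diagonal and lies in $P\times P'$, so it is $\Delta\varphi$ for an isomorphism $\varphi:P\to P'$. A source $V$ of $iM$ is a summand of a restriction of a conjugate of $V_0$, so it is endopermutation. This proves (1).

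For (2), decompose $eb$ into primitive idempotents of $(kGb)^P$. Those not killed by $\operatorname{Br}_P$ are conjugate to $i$, and the others contribute small modules.

For (3), write a simple $kGb$-module as $S=M\otimes_{kL}S_0$ with $S_0$ simple. The normal $p$-subgroup $P'$ acts trivially on $S_0$. So the $kP$-module $iS$ is a summand of

$$\operatorname{Ind}_{\Delta\varphi}^{P\times L}(V)\otimes_{kL}S_0\cong V^{\oplus\dim S_0}.$$

Thus $V$ is the only indecomposable summand, up to isomorphism, of the nonzero $kP$-module $i(kG/\operatorname{rad}kG)$. This description does not involve $M$, and it is compatible with the ring automorphisms $\tau$ of $kG$. ∎

The next proposition is the main step.

**Proposition 5.2.** *Assume* (I). *Let $N\le H\le N_G(P)$, and let $W$ be a syzygy module for $H$ whose restriction to $P$ has class $v(e)$. Then $U=(bkGe\otimes W)^\sharp$ is an invertible $(kGb,kNe)$-bimodule.*

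*Proof.* By Lemmas 3.2 and 4.2, $U$ is almost invertible. So $T=(U^*\otimes_{kG}M)^\sharp$ is an almost invertible $(kNe,kLd)$-bimodule. We show that $T$ is elementary.

By (2.1), $T\approx W^*\otimes eM$, with $N$ acting diagonally on the left. By Lemma 5.1(2),

$$\operatorname{Res}_{P\times L}T\approx(W^*\otimes iM)^m.$$

The module $W^*\otimes iM$ is a summand of $\operatorname{Ind}_{\Delta\varphi}^{P\times L}(W^*\otimes V)$. Since $W$ and $V$ have the same Dade class, $W^*\otimes V$ is a permutation $kP$-module. So $\operatorname{Res}_{P\times L}T$ is the sum of a $p$-permutation module and a small module.

Each indecomposable summand of $T$ has a twisted diagonal vertex of order $|P|$ inside the normal defect group $P\times P'$. This vertex is $\Delta\psi$ for an isomorphism $\psi:P\to P'$. A corresponding source is a summand of $\operatorname{Res}_{\Delta\psi}T$ with vertex $\Delta\psi$. It cannot come from a small module, so it is trivial. Hence $T$ is elementary, and it is invertible by Lemma 3.1.

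Therefore $M\otimes_{kL}T^*$ is invertible, and in particular indecomposable. Also

$$M\otimes_{kL}T^*\approx M\otimes_{kL}M^*\otimes_{kG}U\cong U.$$

Since $U=U^\sharp\ne0$, we conclude that $U\cong M\otimes_{kL}T^*$. ∎

## 6. Proof of Theorem B(2)

### 6.1. Notation

There is a canonical local homomorphism $\mathbb Z_p\to\mathcal O$. Let $b_0$ be the block of $\mathbb Z_pG$ with $\beta b_0=\beta$. Over $k$ it is the sum of the $\Gamma$-conjugates of an inertial block $b$ with maximal Brauer pair $(P,e)$.

Let $e_0$ be the block of $\mathbb Z_pC$ lifting the sum of the $\Gamma$-conjugates of $e$, and put $H=N_G(P,e_0)$. Conjugation commutes with $\Gamma$. So all $\Gamma$-conjugates of $e$ have stabiliser $N$, and $N\trianglelefteq H$.

Let $e_1,\dots,e_r$ represent the $H$-orbits on these conjugates. Let $b_l$ be the block of $kG$ with Brauer pair $(P,e_l)$, and put $f_l=\operatorname{Tr}_N^H(e_l)$.

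Every $\Gamma$-conjugate of $b$ is some $b_l$. If $b_l=b_{l'}$, then an element of $N_G(P)$ sends $e_l$ to $e_{l'}$. This element fixes $e_0$, so it lies in $H$, and $l=l'$. Hence, over $k$,

$$b_0=\sum_lb_l,\qquad e_0=\sum_lf_l.$$

The Brauer correspondent of $b_0$ is $c_0=\operatorname{Tr}_H^{N_G(P)}(e_0)$.

### 6.2. The Morita equivalence

Assume $v=v(e)\in D^\Omega(P)$. Relative syzygies are defined over $\mathbb F_p$, so $\Gamma$ fixes $v$. By Lemma 5.1(3), $v(e')=v$ for every $\Gamma$-conjugate $e'$ of $e$. Since $H$ permutes these conjugates, $H$ fixes $v$.

By Lemma 4.1(2), choose a syzygy complex $Y$ for $H$ whose homology $W$ has class $v$. Put $R_0=b_0\mathbb Z_pGe_0$, a $(\mathbb Z_pG,\mathbb Z_pH)$-bimodule. By Lemma 3.2,

$$k\otimes R_0\otimes W\cong\bigoplus_l\operatorname{Ind}_{G\times N}^{G\times H}(b_0kGe_l\otimes W)\approx\bigoplus_l(b_lkGe_l\otimes W)^\sharp\otimes_{kN}kH.$$

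By Proposition 5.2 and (2.2), the $l$-th summand on the right is an invertible $(kGb_l,kHf_l)$-bimodule. It is therefore indecomposable and not small. Hence $(\mathbb F_p\otimes R_0\otimes W)^\sharp$ becomes an invertible $(kGb_0,kHe_0)$-bimodule over $k$.

By Lemma 4.1(1), $\operatorname{End}_{\mathbb Z_p}(R_0\otimes W)$ is a $p$-permutation module for $G\times H$. So every bimodule endomorphism of $\mathbb F_p\otimes R_0\otimes W$ lifts to $R_0\otimes W$, and idempotents lift to idempotents. Thus $(\mathbb F_p\otimes R_0\otimes W)^\sharp$ lifts to a summand $M_H$ of $R_0\otimes W$. Nakayama's lemma gives $M_H=M_He_0$, and $M_H$ is invertible because it is so over $k$. By (2.2),

$$M_0=M_H\otimes_{\mathbb Z_pH}e_0\mathbb Z_pN_G(P)$$

has the following property.

> **(∗)** $M_0$ is an invertible $(\mathbb Z_pGb_0,\mathbb Z_pN_G(P)c_0)$-bimodule, and $k\otimes M_0$ matches each $b_l$ with its Brauer correspondent $\operatorname{Tr}_N^{N_G(P)}(e_l)$.

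For any $M_0$ satisfying (∗), the bimodule $\mathcal O\otimes M_0$ matches $\beta$ with some block of $\mathcal ON_G(P)$. Extending scalars to an algebraic closure of the residue field shows that this block is $\gamma$. So $M_\beta=\beta(\mathcal O\otimes M_0)$ is an invertible $(\mathcal OG\beta,\mathcal ON_G(P)\gamma)$-bimodule.

### 6.3. The Rickard complex

The next lemma adapts arguments of Rickard [Ri, §§2 and 7]. It requires splitting on one side only.

**Lemma 6.1.** *Let $A$ and $B$ be block algebras over $\mathcal O$. Let $Z$ be a complex of $(A,B)$-bimodules with homology only in degree $0$, whose terms and homology are projective on each side. Suppose that $Z\otimes_BZ^*$ is homotopy equivalent to a bimodule in degree $0$. If $M$ is an invertible summand of $H_0(Z)$, then $Z$ has an indecomposable summand $X$ which is a Rickard complex with $H_0(X)\cong M$.*

*Proof.* The complex $Z$ is split over $A$ and over $B$. Hence the complex of $(A,A)$-bimodules

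$$\mathcal E=\operatorname{Hom}^\bullet_{B^{\rm op}}(Z,Z)\cong Z\otimes_BZ^*$$

has homology $\operatorname{End}_{B^{\rm op}}(H_0(Z))$. By hypothesis $\mathcal E$ is homotopy equivalent to its homology, so taking $A$-central elements commutes with taking $H_0$. Therefore every bimodule endomorphism of $H_0(Z)$ is induced by a chain endomorphism of $Z$.

Lifting an idempotent gives a summand $X$ of $Z$ with homology $M$. Since $M$ is indecomposable, we may take $X$ indecomposable. The summand $X\otimes_BX^*$ of $\mathcal E$ is again homotopy equivalent to its homology, so

$$X\otimes_BX^*\simeq M\otimes_BM^*\cong A.$$

Put $E=X^*\otimes_AX$. Since $A$ and $B$ are symmetric, there are adjunction maps $B\to E\to B$. As $X$ is split on each side, these induce on $H_0$ the adjunction maps for $M$, which are isomorphisms. Hence $E\cong B\oplus E'$ for some complex $E'$.

From $X\otimes_BX^*\simeq A$ we get $E\otimes_BE\simeq E$, that is,

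$$B\oplus E'\oplus E'\oplus(E'\otimes_BE')\simeq B\oplus E'.$$

The Krull–Schmidt theorem in the bounded homotopy category gives $E'\simeq0$. ∎

Consider the complex

$$Z_0=(R_0\otimes Y)\otimes_{\mathbb Z_pH}e_0\mathbb Z_pN_G(P).$$

Its homology lies in degree $0$ and has $M_0$ as a summand. Its terms and homology are projective on each side. Since $e_0\mathbb Z_pN_G(P)e_0=\mathbb Z_pHe_0$, the complex $Z_0\otimes_{\mathbb Z_pN_G(P)}Z_0^*$ is a summand of

$$(R_0\otimes Y)\otimes_{\mathbb Z_pH}(R_0\otimes Y)^*\cong(R_0\otimes Y\otimes Y^*)\otimes_{\mathbb Z_pH}R_0^*.$$

By Lemma 4.1(1), this is homotopy equivalent to a bimodule in degree $0$. These properties pass to $Z=\beta(\mathcal O\otimes Z_0)\gamma$. Lemma 6.1 therefore gives an indecomposable Rickard complex $X$, a summand of $Z$, with homology $M_\beta$.

It remains to check that $X$ is splendid. Each $f_l$ has defect group $P$, so the bimodule $\mathbb Z_pHe_0$ is a summand of $\mathbb Z_pH\otimes_{\mathbb Z_pP}\mathbb Z_pH$. Hence $R_0$ is a summand of $\operatorname{Ind}_{\Delta P}^{G\times H}\mathbb Z_p$, and $X$ is a summand of $\operatorname{Ind}_{\Delta P}^{G\times N_G(P)}(\mathcal O\otimes Y)$. By Krull–Schmidt, $X$ is a summand of

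$$\mathcal OGi\otimes_{\mathcal OP}\operatorname{Ind}_{\Delta P}^{P\times P}(\mathcal O\otimes Y)\otimes_{\mathcal OP}j\mathcal ON_G(P)$$

for some primitive idempotents $i\in(\mathcal OG\beta)^P$ and $j\in(\mathcal ON_G(P)\gamma)^P$. The terms of this complex are sums of bimodules $\mathcal OGi\otimes_{\mathcal OQ}j\mathcal ON_G(P)$ with $Q\le P$.

If $\operatorname{Br}_P$ killed $i$ or $j$, then $\mathcal OGi$ or $j\mathcal ON_G(P)$ would be small. All terms of $X$ would then be small, contradicting $X\otimes_{\mathcal ON_G(P)}X^*\simeq\mathcal OG\beta$. So $i$ and $j$ are source idempotents.

This proves Theorem B(2). The last sentence of Theorem B follows from (D3). ∎

## 7. Proof of Theorem B(1)

By Section 6 and (D3), we may assume $p=2$. Keep the notation of §6.1. It suffices to construct a bimodule satisfying (∗). The class $v=v(e)$ may lie outside $D^\Omega(P)$, but $2v$ lies inside, and we will extract a unique square root.

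Let $\mathcal G$ be the set of isomorphism classes of indecomposable almost invertible $(kNe,kNe)$-bimodules with vertex $\Delta P$ and an $N$-stable endopermutation source. By Lemma 3.1(1) and the Mackey formula, $\mathcal G$ is a group under $F\cdot F'=(F\otimes_{kN}F')^\sharp$. Taking the class of the source defines a homomorphism $s:\mathcal G\to D(P)$.

**Step 1: $\ker s$ is central, and finite of odd order.**

Let $T\in\ker s$. It is elementary, hence invertible. Put $K=N_{N\times N}(\Delta P)=(C\times C)\Delta N$. By the Green correspondence and Lemma 3.1(2), $T\cong\operatorname{Ind}_K^{N\times N}T_0$ for an indecomposable projective $k[K/\Delta P]$-module $T_0$. For $T=kNe$ we have $T_0=kCe$.

On restriction to $C\times C$, the module $T_0$ is a $(kCe,kCe)$-bimodule that is projective over $(C\times C)/\Delta Z(P)$. There is only one simple $(kCe,kCe)$-bimodule, say $S$, and its projective cover over this quotient group is $kCe$. So $T_0$ restricts to $(kCe)^m$ for some $m$. Mackey's formula gives $T\cong(kNe)^m$ as a right module, and invertibility forces $m=1$.

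By Clifford's theorem, the head of $T_0$ is therefore an extension of $S$ to $K$. Two such extensions differ by a linear character of $K/(C\times C)\cong N/C$. Taking projective covers and inducing, we get $T\cong kNe\otimes\lambda$ for some $\lambda\in\operatorname{Hom}(N/C,k^\times)$. So $\ker s$ is a quotient of this character group, which has odd order.

Conjugating $F\in\mathcal G$ by $kNe\otimes\lambda$ tensors it with the character $(x,y)\mapsto\lambda(x)\lambda(y)^{-1}$ of $N\times N$. This character is trivial on $K$, so it does not change the Green correspondent of $F$. Hence $\ker s$ is central.

**Step 2: $s^{-1}(v)$ is nonempty, and $(bkGe\otimes_{kN}F)^\sharp$ is invertible for every $F\in s^{-1}(v)$.**

Let $i$ be as in Section 5, and let $j$ be a source idempotent of $kNe$. Puig's description of inertial blocks [Pu, 2.16] gives an isomorphism of interior $P$-algebras

$$ikGi\cong\operatorname{End}_k(V)\otimes jkNj,$$

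where $V$ is indecomposable endopermutation with vertex $P$. So there is an invertible $(kGb,kNe)$-bimodule $M$ with $iM\cong V\otimes jkN$, which is a summand of $\operatorname{Ind}_{\Delta P}^{P\times N}V$. Since $M$ is a summand of $kGi\otimes_{kP}iM$, it has endopermutation source. Lemma 5.1 then gives $[V]=v$ and shows that $V$ is $N$-stable.

By Lemmas 3.2 and 3.1, $F_1=(eM)^\sharp$ is almost invertible and indecomposable, and $(bkGe\otimes_{kN}F_1)^\sharp\cong M$. The restriction of $F_1$ to $P\times N$ has $iM$ as a summand. So $F_1$ has vertex $\Delta P$ and source $V$, and $F_1\in s^{-1}(v)$.

By Step 1, any other element of $s^{-1}(v)$ is $F_1\otimes\lambda$ for some $\lambda\in\operatorname{Hom}(N/C,k^\times)$. It yields the invertible bimodule $M\otimes\lambda$.

**Step 3: an equivariant choice.**

By (D3), $2v\in D^\Omega(P)$. As in §6.2, we have $2v(e')=2v$ for all $\Gamma$-conjugates $e'$ of $e$, and $2v$ is $H$-stable. Fix a syzygy module $W$ for $H$ of class $2v$.

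The bimodule $(kNe\otimes W)^\sharp$ is almost invertible by Lemma 4.2, and it is a summand of $\operatorname{Ind}_{\Delta P}^{N\times N}W$. So it lies in $s^{-1}(2v)$. By Steps 1 and 2, squaring is a bijection $s^{-1}(v)\to s^{-1}(2v)$. Let $F(e)\in s^{-1}(v)$ be the unique element with square $(kNe\otimes W)^\sharp$, and put

$$M(e)=(bkGe\otimes_{kN}F(e))^\sharp.$$

This is an invertible bimodule and a summand of $\operatorname{Ind}_{\Delta P}^{G\times N}V$. Define $M(e')$ in the same way, with the same $W$, for every $\Gamma$-conjugate $e'$ of $e$. The $kN$-module $W$ is stable under $H\times\Gamma$. Uniqueness therefore gives

$${}^\tau M(e')\cong M(\tau e')\qquad(\tau\in H\times\Gamma).\tag{7.1}$$

**Step 4: lifting and descent.**

We lift by the method of [KL, Theorem 1.13]. Let $\hat V$ be the lift of $V$ given by (D4). It is $N$-stable by uniqueness. Put $I=\operatorname{Ind}_{\Delta P}^{G\times N}\hat V$.

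By the Mackey formula and the $N$-stability of $\hat V$, the module $\operatorname{End}_{(\hat{\mathcal O}N)^{\rm op}}(I)\cong I\otimes_{\hat{\mathcal O}N}I^*$ is a permutation module for $G\times G$. Taking $\Delta G$-fixed points shows that every bimodule endomorphism of $k\otimes I$ lifts to $I$. So $M(e)$ lifts to a summand $\hat M(e)$ of $I$, unique up to isomorphism. The same holds for each $e'$, and by uniqueness the lifts satisfy (7.1).

The bimodule $\hat M(e')\otimes_{\hat{\mathcal O}N}\hat{\mathcal O}N_G(P)$ thus depends only on the $H$-orbit of $e'$. It follows that

$$\hat M=\bigoplus_l\hat M(e_l)\otimes_{\hat{\mathcal O}N}\hat{\mathcal O}N_G(P)$$

is $\Gamma$-stable. In particular, it has a Frobenius-semilinear bijection commuting with $G\times N_G(P)$. By Lang's theorem for $\mathrm{GL}_n(\hat{\mathcal O})$, the fixed points of this bijection form a $\mathbb Z_p[G\times N_G(P)]$-lattice $M_0$ with $\hat{\mathcal O}\otimes M_0\cong\hat M$.

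By Step 2 and (2.2), $k\otimes M_0$ is invertible and matches each $b_l$ with its Brauer correspondent. So $M_0$ satisfies (∗). This completes the proof of Theorem B. ∎

## 8. Consequences

**Proof of Theorem A.** Let $G$ be $p$-solvable and let $b$ be a block of $kG$ with abelian defect group $P$. Such blocks are known to be inertial (see [HL]). We recall why they satisfy (I), which is all that Section 6 uses.

By Puig's theorem [Li, Theorem 10.6.1], a source algebra of $b$ is isomorphic to $\operatorname{End}_k(V)\otimes k_\alpha L_0$ as an interior $P$-algebra. Here $V$ is endopermutation, and $L_0$ is $p$-solvable with Sylow $p$-subgroup $P$ and $O_{p'}(L_0)=1$. The Hall–Higman lemma gives $P\le C_{L_0}(O_p(L_0))\le O_p(L_0)$, so $P$ is normal in $L_0$.

The twisted group algebra $k_\alpha L_0$ is a block algebra of a central $p'$-extension of $L_0$. The bimodule $V\otimes k_\alpha L_0$, composed with the Morita equivalence between $kGb$ and its source algebra, gives (I). Since $P$ is abelian, $D(P)=D^\Omega(P)$, and Section 6 applies. ∎

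Theorem B also gives the refined Broué conjecture for every other family of blocks with abelian defect groups known to be inertial. Examples are:

- nilpotent blocks, and blocks of normal subgroups covered by nilpotent blocks [Pu];
- blocks whose constituents over $k$ have a single simple module, by the preprint [JZZ];
- $2$-blocks with defect group $C_{2^{n_1}}\times\dots\times C_{2^{n_t}}$ with all $n_i\ge2$, by the preprint [ZZ].

Finally, we obtain Navarro's Galois refinement of the Alperin–McKay conjecture, together with local Schur indices, for inertial blocks with arbitrary defect groups.

**Corollary C.** *Let $b$ be an inertial block of $kG$ with Brauer correspondent $c$. There is a bijection between the irreducible $\overline{\mathbb Q}_p$-characters of $b$ and those of $c$ that preserves heights and Schur indices over $\mathbb Q_p$, and commutes with the stabiliser of $b$ in $\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$.*

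*Proof.* Take $M_0$ as in (∗). The bimodule $\mathbb Q_p\otimes M_0$ identifies the centres of $\mathbb Q_pGb_0$ and $\mathbb Q_pN_G(P)c_0$, and it preserves the Brauer classes of their simple factors. Irreducible characters correspond to homomorphisms from these centres to $\overline{\mathbb Q}_p$. This gives a Galois-equivariant bijection preserving Schur indices, and by (∗) it matches $b$ with $c$. It preserves heights because it is induced by a Morita equivalence of the integral block algebras [Br]. ∎
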